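\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsfonts,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\sVec}{\operatorname{sVec}}
\newcommand{\FPdim}{\operatorname{FPdim}}

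\begin{document}

\title[Connected graded Hopf algebras and group schemes]
{On the structure of connected graded Hopf algebras and their Drinfeld doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every finite dimensional connected graded Hopf algebra over a field
$\kk$ is an extension of a cocommutative Hopf algebra by a commutative one. It is
therefore a bicrossed product $\OO(L)\#_\sigma^\tau\kk[K]$ of two finite group
schemes. The extension theorem holds in every symmetric tensor category, so in
particular with the sign rule of Milnor and Moore. It also holds for connected
graded Hopf algebras of finite Gelfand--Kirillov dimension in characteristic $0$.
We deduce a description of the finite dimensional ones by graded factorizations
$G=LK$ and invariant $3$-cocycles, and show that their centers are centers of
twisted group schemes. The last statement extends to ungraded local connected Hopf
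algebras in odd characteristic, and we show that it fails for them in
characteristic $2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Finite group schemes are the main source of Hopf algebras in positive
characteristic that are neither commutative nor cocommutative. Arreola and Gelaki
\cite{AG} proved that every Hopf quotient of the Drinfeld double $D(G)$ of a finite
group scheme is a bicrossed product of a coordinate algebra and a group algebra. In
other words, it is an \emph{abelian extension}: it has a commutative normal Hopf
subalgebra with cocommutative quotient. The converse problem is to find classes of
Hopf algebras, defined with no reference to group schemes, that are exhausted by
such constructions. The model in characteristic $0$ is the theorem of Drinfeld,
Gelaki, Nikshych and Ostrik \cite{DGNO}, by which a semisimple Hopf algebra of prime
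power dimension is Morita equivalent to a finite group with a $3$-cocycle.

We solve this problem for connected graded Hopf algebras. The structure theorems of
Hopf, Borel, and Milnor--Moore \cite{MM} assume commutativity or cocommutativity.
Singer \cite{Si} classified the connected graded Hopf algebras that are given as
abelian extensions. In characteristic $0$ and finite Gelfand--Kirillov dimension,
connected graded Hopf algebras are iterated Hopf Ore extensions \cite{ZSL}, but need
not be enveloping algebras even as algebras \cite{BGZ}. We show that, under a
finiteness assumption, Singer's single extension step already produces everything.

Our main theorem (Theorem \ref{main} and Corollary \ref{char0}) is the following.
\emph{Let $H$ be a connected graded Hopf algebra over a field $\kk$. Assume that $H$
is finite dimensional, or that $\kk$ has characteristic $0$ and $H$ has finite
Gelfand--Kirillov dimension. Then $H$ is an abelian extension.} In the two cases,
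respectively,
$$H\cong \OO(L)\#_\sigma^\tau\kk[K]\qquad\text{and}\qquad
H\cong \kk[x_1,\dots,x_r]\#_\sigma^\tau U(\mathfrak{k}),$$
where $K,L$ are finite group schemes and $\mathfrak{k}$ is a finite dimensional
graded Lie algebra. These are isomorphisms of Hopf algebras; no twisting or Morita
equivalence is involved. The finite case is proved in an arbitrary symmetric tensor
category. It thus covers the sign convention of algebraic topology, Hopf algebras
with an action of a group scheme, and Hopf algebras in the Verlinde categories.

As in \cite{AG}, we read off the structure of a Hopf algebra from tensor
subcategories of the representation category of its double. We take a maximal class
of graded Yetter--Drinfeld modules on which the braiding is the ordinary symmetry.
Its matrix coefficients turn out to span the required commutative subalgebra. The
grading enters through one fact: the action raises degrees and the coaction lowers
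them.

We then draw consequences for finite dimensional $H$. The pairs formed by $H$ and
such a subalgebra are classified by graded exact factorizations $G=LK$ of finite
group schemes, together with a $\Gm$-invariant $3$-cocycle on $G$ (Theorem
\ref{classification}). The center of $\Rep(H)$ is the representation category of a
twisted double of a finite group scheme (Theorem \ref{center}). The antipode of $H$
is an involution, also in characteristic $2$ (Corollary \ref{involutive}).

Finally, we ask how much survives without a grading. Let $H$ be finite dimensional,
local as an algebra and connected as a coalgebra, over an algebraically closed field
of characteristic $p>0$. The center of $\Rep(H)$ still has a Lagrangian
subcategory, and for $p>2$ it comes from a twisted double (Theorem \ref{ungraded}).
For $p=2$ we construct such an $H$ whose center comes from no twisted double
(Proposition \ref{counter}).

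The idea of enlarging an isotropic subobject until it is Lagrangian is not new.
Bordemann \cite{Bo} used it to show that nilpotent metric Lie algebras of even
dimension are $T^*$-extensions, and it was used for nilpotent modular categories in
\cite{DGNO}. In characteristic $0$, one should also be able to derive our theorem
from a graded form of Bordemann's by Etingof--Kazhdan quantization \cite{EK}, a tool
that is not available in characteristic $p$. Modular categories with one simple
object, which are close to the subject of \S\ref{sec:ungraded}, and their Witt
classes are studied by Yadav, Wang and Zhang \cite{YWZ}.

\begin{remark}
Some finiteness assumption is necessary (see \S\ref{sec:free}). The commutative
subalgebra is usually not unique, and we do not determine when two sets of data in
Theorem \ref{classification} give isomorphic Hopf algebras. \qed
\end{remark}

\subsection{Organization}
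Conventions and the results we quote are collected in \S\ref{sec:prelim}. The main
theorem is proved in \S\ref{sec:main}, and applied in \S\ref{sec:class}. The
ungraded case is treated in \S\ref{sec:ungraded}, and examples are given in
\S\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $\kk$ is an arbitrary field. Our general references are
\cite{EGNO,Mo}.

\subsection{Connected graded Hopf algebras}\label{sec:graded}
Let $\V$ be a symmetric tensor category over $\kk$. Thus $\V$ is abelian and rigid,
its objects have finite length, and its tensor product is exact. A \emph{graded
object} is a formal sum $M=\bigoplus_{n\in\mathbb{Z}}M_n$ with $M_n\in\V$ and
$M_n=0$ for $n\ll0$. It is \emph{finite} if almost all $M_n$ vanish. Subobjects are
graded and morphisms preserve degrees. The symmetry of graded objects is that of
$\V$, with no added sign, and we call it the \emph{flip}.

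A \emph{connected graded Hopf algebra} in $\V$ is a Hopf algebra $H$ in graded
objects with $H_0=\one$ and $H_n=0$ for $n<0$. Both the product and the coproduct
preserve degrees. Ordinary Hopf algebras correspond to $\V=\Vect$. For
$\operatorname{char}\kk\ne2$, those of \cite{MM} correspond to $\V=\sVec$, with
$H_n$ of parity $n$. We use Sweedler's notation. A formula stands for an equality of
morphisms, with the flip inserted whenever two symbols change places.

The antipode $S$ of $H$ is bijective, and graded subbialgebras and quotient
bialgebras of $H$ are Hopf algebras. We write $H^+=\bigoplus_{n>0}H_n$. A Hopf
subalgebra $A\subseteq H$ is \emph{normal} if it is stable under the action
$\ad(h)(x)=h_1xS(h_2)$. In this case $HA^+=A^+H$ is a Hopf ideal. We say that $H$ is
an \emph{abelian extension} if it has a commutative normal Hopf subalgebra $A$ such
that $H/HA^+$ is cocommutative.

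Let $\V=\Vect$, let $\pi:H\to Q$ be a surjection of connected graded Hopf algebras,
and let $B=\{b\mid b_1\ot\pi(b_2)=b\ot1\}$. By \cite[\S4]{MM}, $H\cong B\ot Q$ as
left $B$-modules and right $Q$-comodules. In particular,
\begin{equation}\label{MM}
\ker\pi=B^+H.
\end{equation}
An abelian extension in $\Vect$ is a bicrossed product
$A\#_\sigma^\tau(H/HA^+)$, with all structure maps preserving degrees \cite{Si}.

\subsection{Yetter--Drinfeld modules}\label{sec:YD}
A \emph{Yetter--Drinfeld module} (YD module) over $H$ is a left module $M$ with a
left coaction $\delta(m)=m_{-1}\ot m_0$, such that
\begin{equation}\label{YD}
h_1m_{-1}\ot h_2m_0=(h_1m)_{-1}h_2\ot(h_1m)_0.
\end{equation}
Equivalently,
\begin{equation}\label{YD2}
\delta(hm)=h_1m_{-1}S(h_3)\ot h_2m_0.
\end{equation}
YD modules form a braided monoidal category, with braiding
$$c_{M,N}(m\ot n)=m_{-1}n\ot m_0.$$
We use two YD structures on $H$ itself:
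\begin{itemize}
\item $H_{\ad}$, with action $\ad$ and coaction $\Delta$;
\item $H_{\rm reg}$, with action by left multiplication and coaction
$h\mapsto h_1S(h_3)\ot h_2$.
\end{itemize}
If $A\subseteq H$ is a Hopf subalgebra, then the coaction of $H_{\rm reg}$ maps
$A^+$ into $A\ot A^+$. Hence $HA^+$ is a YD submodule of $H_{\rm reg}$, by
(\ref{YD2}). In particular, so is $H^+$.

For a finite YD module $M$, let $C_M\subseteq H$ be its \emph{coefficient
coalgebra}. This is the image of the morphism $M^*\ot M\to H$ defined by $\delta$,
and it is the smallest subobject with $\delta(M)\subseteq C_M\ot M$. We have
$C_{M\ot N}=C_MC_N$, and
\begin{equation}\label{flip}
c_{M,N}\text{ is the flip}\iff C_M\text{ acts on $N$ through the counit.}
\end{equation}

Suppose that $H$ is an ordinary finite dimensional Hopf algebra. Then its finite
dimensional (ungraded) YD modules form the center $\Z(\Rep(H))=\Rep(D(H))$. As a
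coalgebra, $D(H)$ is the tensor product of $H^{*\rm cop}$ and $H$. A grading of $H$
induces a $\mathbb{Z}$-grading of $D(H)$, with $H_n^*$ in degree $-n$.

\subsection{Centralizers and twisted doubles}\label{sec:cited}
In this subsection $\kk$ is algebraically closed of characteristic $p>0$. For a
tensor subcategory $\E$ of a finite braided tensor category $\Z$, let $\E'$ be its
M\"uger centralizer. If $\Z$ is non-degenerate, for example if it is a center, then
by \cite[Theorem 4.9]{Sh},
\begin{equation}\label{dimformula}
\FPdim(\E)\FPdim(\E')=\FPdim(\Z).
\end{equation}
We call $\E$ \emph{Lagrangian} if $\E'=\E$, and \emph{Tannakian} if it has a
symmetric fiber functor to $\Vect$. For a finite group scheme $G$ and a $3$-cocycle
$\omega$ on $G$ with values in $\Gm$, let $\Coh(G,\omega)$ be the category of
$\OO(G)$-modules with associator $\omega$ \cite{Ge1}. Its center is the
representation category of the twisted double $D^\omega(G)$.

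\begin{theorem}[{\cite[Theorem 1.1 and \S2]{Ge2}}]\label{gelaki}
A finite non-degenerate braided tensor category contains $\Rep(G)$ as a Tannakian
Lagrangian subcategory if and only if it is braided equivalent to
$\Z(\Coh(G,\omega))$ for some $\omega$.
\end{theorem}

\begin{theorem}[\cite{EG1}]\label{EG}
If $p>2$, every finite symmetric integral tensor category with the Chevalley
property has a symmetric fiber functor to $\sVec$.
\end{theorem}

\section{The extension theorem}\label{sec:main}

Fix a connected graded Hopf algebra $H$ in $\V$. In this section all YD modules are
graded, and ``submodule'' means graded YD submodule. The action of $H^+$ raises
degrees, and $\delta(m)-1\ot m$ involves only components of lower degree than $m$.

\subsection{Simple Yetter--Drinfeld modules}
We call a subobject $U$ of a YD module \emph{coinvariant} if $\delta(u)=1\ot u$ on
$U$. The component of lowest degree of a nonzero YD module is coinvariant.

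\begin{lemma}\label{simple}
Let $M$ be a YD module.
\begin{enumerate}
\item If $U\subseteq M$ is coinvariant, then $H^+U$ is a submodule of $M$.
\item If $M$ is simple, then it is concentrated in one degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give $U$ the trivial action and coaction. By (\ref{YD2}), the action map
$H_{\rm reg}\ot U\to M$ is a morphism of YD modules. It maps the submodule
$H^+\ot U$ onto $H^+U$.

(2) Let $U$ be the component of lowest degree. The submodule $H^+U$ lies in higher
degrees, so it is zero. Thus $U$ is a submodule, and $M=U$.
\end{proof}

\subsection{The Hopf subalgebras attached to a class of modules}\label{sec:AB}
Let $\E$ be a class of finite YD modules that contains $\one$ and is closed under
direct sums and tensor products. Set
$$A:=\sum_{N\in\E}C_N,\qquad I:=\bigcap_{N\in\E}\ker(H\to N\ot N^*),$$
and let $\pi:H\to H/I$ be the projection. Each $H_n$ has finite length. So for every
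$n$ there is a single $N\in\E$ whose coefficient coalgebra and annihilator agree
with $A$ and $I$ in degrees $\le n$.

Clearly $A$ is a Hopf subalgebra and $I\subseteq H^+$ is an ideal. For $N$ as above,
$(H/I)_{\le n}^{\ot2}$ embeds in $(N\ot N^*)^{\ot2}$. Since $I$ annihilates
$N\ot N$, we get $(\pi\ot\pi)\Delta(I_n)=0$. Hence $I$ is a Hopf ideal. Let
$B\subseteq H$ be the largest subobject on which
\begin{equation}\label{defB}
b_1\ot\pi(b_2)=b\ot1.
\end{equation}
Applying $\varepsilon\ot\id$ gives $B^+\subseteq I$.

For a general Hopf ideal, $B$ would only be a one-sided coideal subalgebra. Here the
grading gives more.

\begin{lemma}\label{split}
$B$ is a normal Hopf subalgebra of $H$, and it commutes with $A$.
\end{lemma}

\begin{proof}
By (\ref{defB}), $B$ is a subalgebra and $\Delta(B)\subseteq H\ot B$. It is stable
under $\ad$, because
$$(\id\ot\pi)\Delta(h_1bS(h_2))=h_1b_1S(h_4)\ot\pi(h_2)\pi(b_2)\pi(S(h_3))
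=h_1bS(h_2)\ot1.$$

Let $N\in\E$, and define $T:H\ot N\to H\ot N$ by $T(h\ot m)=m_{-1}h\ot m_0$. By
(\ref{YD}) and (\ref{defB}), on $B\ot N$ we have
\begin{equation}\label{Teq}
bm_{-1}\ot m_0=T(b_2\ot b_1m).
\end{equation}
Restrict this equation to $B\ot N_j$. The left side takes values in
$H\ot N_{\le j}$. The morphism $T-\id$ strictly lowers the degree in $N$, so $T$ is
invertible and $T^{-1}$ preserves $H\ot N_{\le j}$. Hence $b_2\ot b_1m$ takes values
in $H\ot N_{\le j}$. On the other hand, $b_2\ot b_1m-b\ot m$ takes values in
$H\ot N_{>j}$. Therefore this difference vanishes, and (\ref{Teq}) splits into two
equations:
$$b_2\ot b_1m=b\ot m,\qquad bm_{-1}\ot m_0=m_{-1}b\ot m_0.$$

These hold for all $N\in\E$. The second one says that $B$ commutes with $A$. The
first one says that $\pi(b_1)\ot b_2=1\ot b$ on $B$. Apply this to the second factor
of $\Delta(B)\subseteq H\ot B$ to obtain
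$$b_1\ot\pi(b_2)\ot b_3=b_1\ot1\ot b_2.$$
This means that $\Delta(B)\subseteq B\ot H$. Thus $\Delta(B)\subseteq B\ot B$.
\end{proof}

\subsection{Maximal isotropic classes}
Call a class of finite YD modules \emph{isotropic} if $c_{M,N}$ is the flip for all
$M,N$ in it. By Zorn's lemma there is a maximal isotropic class $\E$, which we fix.
By maximality and the hexagon axioms, $\E$ contains $\one$ and is closed under
direct sums and tensor products. Let $A,I,B$ be attached to $\E$ as in
\S\ref{sec:AB}. By (\ref{flip}) we have $A^+\subseteq I$. Since $A$ is a
subcoalgebra, it follows that
\begin{equation}\label{AinB}
A\subseteq B.
\end{equation}

\begin{proposition}\label{key}
Let $X$ be a finite YD module such that $A^+X=0$ and $C_X\subseteq B$. Then
$X\in\E$. In particular, $IX=0$ and $C_X\subseteq A$.
\end{proposition}

\begin{proof}
Recall that $B^+\subseteq I$. So by (\ref{flip}), $c_{N,X}$ and $c_{X,N}$ are flips
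for all $N\in\E$. By maximality, it suffices to show that $c_{X,X}$ is the flip.
This holds if $IX=0$, because $C_X\subseteq B$. It also holds if $C_X\subseteq A$,
because $A^+X=0$. We show that one of these two conditions is satisfied.

The hypotheses pass to submodules and quotients. By induction on the length, we may
assume that all proper submodules and all proper quotients of $X$ lie in $\E$, and
that $X\ne0$. If $X$ is the sum of its proper submodules, then $IX=0$. The same is
true if the nonzero submodules of $X$ have zero intersection, since $IX$ is
contained in each of them.

In the remaining case, $X$ has a largest proper submodule $X'$ and a smallest
nonzero submodule $X''$. By Lemma \ref{simple}(2), $X/X'$ is concentrated in one
degree $a$, and $X''$ in one degree $b$. Since $X'$ and $X/X''$ lie in $\E$, the
action $I\ot X\to X$ and the projected coaction $X\to(H/A)\ot X$ factor through
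morphisms
$$I\ot(X/X')\to X''\qquad\text{and}\qquad X/X'\to(H/A)\ot X''.$$
Both $I$ and $H/A$ lie in positive degrees. If $b\le a$, the first morphism
vanishes, so $IX=0$. If $b\ge a$, the second one vanishes, so $C_X\subseteq A$.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a connected graded Hopf algebra in a symmetric tensor category $\V$.
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $H$ is finite.
\item[(b)] $\V=\Vect$, and $H_{\ad}$ is the sum of its finite submodules.
\end{enumerate}
Then $H$ has a commutative normal graded Hopf subalgebra $A$ such that $H/HA^+$ is
cocommutative.
\end{theorem}

\begin{proof}
Keep $\E,A,I,B$ as above. By Lemma \ref{split}, $B$ is a submodule of $H_{\ad}$, its
coaction takes values in $B\ot B$, and $A$ acts on it through the counit. In both
cases $B$ is the sum of its finite submodules $X$, and Proposition \ref{key} applies
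to each of them. Thus $\Delta(X)\subseteq A\ot X$, and applying $\id\ot\varepsilon$
gives $X\subseteq A$. Together with (\ref{AinB}), this proves that $A=B$. By Lemma
\ref{split}, $A$ is normal and commutative.

Let $\overline{H}:=H/HA^+$, and write $h\mapsto\overline{h}$ for the projection. For
$N\in\E$, project the first factor of (\ref{YD}) to $\overline{H}$. Since
$C_N\subseteq A$, we get $\overline{h_1}\ot h_2m=\overline{h_2}\ot h_1m$. As $N$ is
arbitrary,
\begin{equation}\label{cocentral}
\overline{h_1}\ot\pi(h_2)=\overline{h_2}\ot\pi(h_1).
\end{equation}
We have $HA^+\subseteq I$. It remains to prove equality, for then (\ref{cocentral})
says that $\overline{H}$ is cocommutative.

In case (b), equality follows from (\ref{MM}), since $A=B$. In case (a), regard
$\overline{H}$ as a quotient of $H_{\rm reg}$. It is a finite YD module annihilated
by $A^+$. By (\ref{cocentral}),
$$(\pi\ot\id)\delta(\overline{h})=\pi(h_1)\pi(S(h_3))\ot\overline{h_2}
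=\pi(h_2)\pi(S(h_3))\ot\overline{h_1}=1\ot\overline{h}.$$
By coassociativity of $\delta$, this gives $C_{\overline{H}}\subseteq B$. Proposition
\ref{key} now shows that $\overline{H}\in\E$. Hence $I\overline{H}=0$; that is,
$I\subseteq HA^+$.
\end{proof}

\subsection{Hopf algebras of finite Gelfand--Kirillov dimension}
In this subsection $\V=\Vect$.

\begin{proposition}\label{locfin}
Assume that $H$ is finitely generated as an algebra, and that its graded dual $H^*$
is Noetherian. Then $H_{\ad}$ is the sum of its finite submodules.
\end{proposition}

\begin{proof}
Let $F$ be the sum of the finite submodules, and suppose that $M:=H_{\ad}/F$ is
nonzero. Since $\Delta(F)\subseteq H\ot F$, the graded dual $F^\perp$ of $M$ is a
left ideal of $H^*$. It is finitely generated. The space of coinvariants of $M$ is
dual to $F^\perp/(H^*)^+F^\perp$, so it is finite dimensional. It is also nonzero.

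Choose a nonzero homogeneous coinvariant $x\in M$ of largest degree. By Lemma
\ref{simple}(1), $H^+x$ is a submodule. If it were nonzero, its lowest component
would consist of coinvariants of larger degree than $x$. So $H^+x=0$.

Lift $x$ to a homogeneous element $\tilde x\in H$, and let
$g_1,\dots,g_r\in H^+$ generate the algebra $H$. Then $\ad(g_i)(\tilde x)\in F$ for
all $i$, and $\Delta(\tilde x)-1\ot\tilde x\in H\ot F$. The same relations hold with
$F$ replaced by some finite submodule $F_0$. Thus $F_0+\kk\tilde x$ is a finite
submodule. This gives $\tilde x\in F$, a contradiction.
\end{proof}

\begin{corollary}\label{char0}
Let $H$ be a connected graded Hopf algebra of finite Gelfand--Kirillov dimension
over a field of characteristic $0$. Then
$$H\cong\kk[x_1,\dots,x_r]\#_\sigma^\tau U(\mathfrak{k})$$
as graded Hopf algebras. Here $\kk[x_1,\dots,x_r]$ is the coordinate algebra of a
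unipotent algebraic group, and $\mathfrak{k}$ is a finite dimensional positively
graded Lie algebra.
\end{corollary}

\begin{proof}
In characteristic $0$, a Hopf algebra that is connected as a coalgebra and has
finite Gelfand--Kirillov dimension is finitely generated and Noetherian
\cite[\S6]{Zh}. (Both properties descend from the algebraic closure.) So $H$ is
finitely generated, and $\dim H_n$ is bounded by a polynomial in $n$. Then $H^*$ is
also a connected graded Hopf algebra of finite Gelfand--Kirillov dimension, so it is
Noetherian. By Proposition \ref{locfin} and Theorem \ref{main}, $H$ is an abelian
extension.

By \cite{MM}, $A$ is a polynomial algebra and $H/HA^+$ is the enveloping algebra of
its primitive elements. Both have finite Gelfand--Kirillov dimension, so $r$ and
$\dim\mathfrak{k}$ are finite.
\end{proof}

\section{Classification in terms of group schemes}\label{sec:class}

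In this section Hopf algebras are ordinary and finite dimensional. By Theorem
\ref{main}, every connected graded one has the form $\OO(L)\#_\sigma^\tau\kk[K]$,
where $\OO(L)=A$ and $\kk[K]=H/HA^+$. The classical theory of abelian extensions
therefore applies to all of them.

\subsection{Graded factorizations}
A \emph{graded factorization} is a finite group scheme $G$ with an action of $\Gm$
by automorphisms, together with stable subgroup schemes $K$ and $L$, such that:
\begin{itemize}
\item the multiplication $L\times K\to G$ is an isomorphism of schemes;
\item the weights make $\kk[K]$ and $\OO(L)$ connected graded Hopf algebras.
\end{itemize}
The $\Gm$-invariant units of $\OO(G^n)$ with value $1$ at the identity form a
subcomplex of the standard complex of $G$ with coefficients in $\Gm$. We denote its
cohomology by ${\rm H}^n(G,\Gm)_0$.

\begin{theorem}\label{classification}
There is a bijection between isomorphism classes of:
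\begin{enumerate}
\item graded factorizations $(G,K,L)$ with a class $\omega\in{\rm H}^3(G,\Gm)_0$;
\item pairs $(H,A)$, where $H$ is a finite dimensional connected graded Hopf
algebra, and $A$ is a commutative normal graded Hopf subalgebra with cocommutative
quotient.
\end{enumerate}
Under this bijection $H=\OO(L)\#_\sigma^\tau\kk[K]$. Every finite dimensional
connected graded Hopf algebra occurs.
\end{theorem}

\begin{proof}
The last assertion is Theorem \ref{main}. The bijection is a graded form of the Kac
exact sequence \cite{Ka,Ma,Sc}, in which the outer terms vanish.

We use Singer's classification \cite{Si}; see also \cite{Ho,Ma}. A graded extension
of $\kk[K]$ by $\OO(L)$ determines a compatible action and coaction, called a Singer
pair. The equivalence classes of extensions with a given Singer pair are in natural
bijection with the third cohomology of the total complex of a double complex
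$C^{m,n}$. Here $C^{m,n}$ is the convolution group of degree preserving linear maps
$\kk[K]^{\ot m}\to\OO(L)^{\ot n}$ that send $1$ to $1$.

A Singer pair is the same as a matched pair of group schemes, that is, an exact
factorization $G=LK$ (see \cite[\S2]{AN}). It preserves degrees exactly when $\Gm$
acts on $G$ by automorphisms. In these terms $C^{m,n}$ is the double complex of Kac,
which can be described as follows. Let $X_{m,n}$ be the scheme of commutative
$m\times n$ grids in $G$, with vertical edges in $K$ and horizontal edges in $L$.
These form a bisimplicial scheme, and $X_{m,n}\cong K^m\times L^n$. Then $C^{m,n}$
is the group of $\Gm$-invariant units on $X_{m,n}$ with value $1$ at the trivial
grid, and the differentials come from the face maps. The edge terms $C^{m,0}$ and
$C^{0,n}$ are trivial, because invariant functions on $K^m$ and on $L^n$ are
constant.

Every point of $G$ factors uniquely in $LK$, and also in $KL$. So restricting a
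square grid to its diagonal is a $\Gm$-equivariant isomorphism $X_{n,n}\cong G^n$.
It identifies the diagonal of $X$ with the nerve of $G$. By the Eilenberg--Zilber
theorem, the total cohomology of $C$ is ${\rm H}^*(G,\Gm)_0$. All these
identifications are natural in $(G,K,L)$, so they pass to isomorphism classes.
\end{proof}

\subsection{The Drinfeld double}

\begin{theorem}\label{center}
Let $H$ be a finite dimensional connected graded Hopf algebra over an algebraically
closed field of characteristic $p>0$. Then there is a braided equivalence
$$\Z(\Rep(H))\simeq\Z(\Coh(G,\omega))$$
for some connected finite group scheme $G$ of order $\dim H$ and some $3$-cocycle
$\omega$.
\end{theorem}

\begin{proof}
Take $A$ and $\overline{H}$ from the proof of Theorem \ref{main}. Let $\LL$ consist
of the finite dimensional ungraded YD modules $M$ with $A^+M=0$ and
$C_M\subseteq A$. This is a tensor subcategory. It equals $\Rep(Q)$, where $Q$ is
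the quotient of $D(H)$ by the homogeneous ideal generated by $A^+\subseteq H$ and
$A^\perp\subseteq H^*$. By (\ref{flip}) the braiding of $\LL$ is the flip. So $Q$ is
cocommutative, say $Q=\kk[G]$, and $\LL=\Rep(G)$ is Tannakian.

We saw in the proof of Theorem \ref{main} that $\LL$ contains the YD modules
$\overline{H}$ and $A$. Hence the images of $H$ and $H^*$ in $Q$ are $\overline{H}$
and $A^*$. The multiplication $A^{*\rm cop}\ot\overline{H}\to Q$ is a surjective
coalgebra map whose source is connected. It is injective on primitive elements,
since those of $A^*$ lie in negative degrees and those of $\overline{H}$ in positive
degrees. So it is injective \cite[Lemma 5.3.3]{Mo}.

Thus $G$ is connected, and $|G|=\dim A\cdot\dim\overline{H}=\dim H$. By
(\ref{dimformula}), the inclusion $\LL\subseteq\LL'$ is an equality. Now apply
Theorem \ref{gelaki}.
\end{proof}

In odd characteristic the next statement follows from Radford's formula for $S^4$,
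because $S^2$ is unipotent. That argument does not work in characteristic $2$.

\begin{corollary}\label{involutive}
Every finite dimensional connected graded Hopf algebra over a field of positive
characteristic satisfies $S^2=\id$.
\end{corollary}

\begin{proof}
We may assume that $\kk$ is algebraically closed. The category $\Coh(G,\omega)$ is
pivotal. Indeed, the usual verification for an abstract group uses only the cocycle
identity, so it applies to the points of $G$ with values in any commutative algebra.
Hence its center $\Rep(D(H))$ is pivotal. This means that $S^2$ is conjugation by a
grouplike element of $D(H)$. But $D(H)$ is a connected coalgebra, so its only
grouplike element is $1$.
\end{proof}

\section{Local connected Hopf algebras}\label{sec:ungraded}

In this section $\kk$ is algebraically closed of characteristic $p>0$, and nothing
is graded. Let $H$ be a finite dimensional Hopf algebra that is local as an algebra
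and connected as a coalgebra.

\begin{lemma}\label{local}
The only simple YD module over $H$ is the trivial one.
\end{lemma}

\begin{proof}
We use induction on $\dim H$, and assume that $H\ne\kk$. The ideal $H^+$ is
nilpotent. Choose a nonzero primitive element $z\in(H^+)^r$ with $r$ as large as
possible. The element $z^p$ is primitive and lies in $(H^+)^{r+1}$, so $z^p=0$.
Suppose that $z$ commutes with one term of the coradical filtration, and let
$h\in H^+$ lie in the next term. Then $[z,h]$ is primitive and lies in
$(H^+)^{r+1}$, so it is zero. Hence $z$ is central.

Let $\pi:H\to H/zH$ be the projection. Its coinvariants, on either side, form the
Hopf subalgebra $\kk[z]$ of dimension $p$.

Let $M$ be a simple YD module. By (\ref{YD2}), $z$ acts on $M$ by a YD endomorphism.
It is nilpotent, hence zero. So $M$ is a YD module over $H/zH$, and by induction
$$U:=\{m\in M\mid H^+m=0,\ (\pi\ot\id)\delta(m)=1\ot m\}\ne0.$$
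Let $m\in U$. By coassociativity, $\delta(m)=\sum_{i<p}z^i\ot m^{(i)}$, and
$(\pi\ot\id)\delta(m^{(i)})=1\ot m^{(i)}$ for all $i$. Equation (\ref{YD}) becomes
$$\sum_iz^ih_1\ot h_2m^{(i)}=\sum_iz^ih\ot m^{(i)}.$$
Suppose that $H^+m^{(i)}=0$ for all $i<j$. Then the terms with $i<j$ cancel. Apply
to the first factor a linear form that equals $1$ on $z^j$ and vanishes on
$z^jH^+$; such a form exists because $H^+$ is nilpotent. We get
$hm^{(j)}=\varepsilon(h)m^{(j)}$.

Thus all $m^{(i)}$ lie in $U$, so $U$ is a subcomodule with trivial action. As $H$
is connected, $U$ contains a nonzero coinvariant vector. This vector spans a YD
submodule, so it spans $M$.
\end{proof}

\begin{theorem}\label{ungraded}
The center $\Z(\Rep(H))$ has a Lagrangian subcategory. If $p>2$, then it is braided
equivalent to $\Z(\Coh(G,\omega))$ for some finite group scheme $G$ and some
$3$-cocycle $\omega$.
\end{theorem}

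\begin{proof}
Let $\E$ be a maximal symmetric tensor subcategory of $\Rep(D(H))$, and suppose that
$\E\ne\E'$. Write $\E'=\Rep(Q)$ and $\E=\Rep(Q/J)$, where $Q$ is a Hopf quotient of
$D(H)$. Let $\Omega\in Q\ot Q$ be the image of $R_{21}R-1\ot1$, where $R$ is the
$R$-matrix of $D(H)$. Since $\E$ centralizes $\E'$, we have $\Omega\in J\ot J$.

Call $X\in\E'$ \emph{minimal} if $X\notin\E$, but all its proper subobjects and
quotients lie in $\E$. Such an $X$ has a simple top and a simple socle, and both are
trivial by Lemma \ref{local}. Let $s_X\in X$ span the socle, and let
$t_X:X\to\kk$ be a nonzero morphism. Then $n_X(x):=t_X(x)s_X$ is a nonzero
endomorphism of $X$. It has square zero, since $X\neq\one$. Each $q\in J$ acts on
$X$ as $\varphi_X(q)n_X$, for a linear form $\varphi_X$ on $J$. For minimal $X$ and
$Y$, put
$$\langle X,Y\rangle:=(\varphi_X\ot\varphi_Y)(\Omega).$$
This scalar vanishes if and only if $X$ and $Y$ centralize each other.

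\medskip
\noindent\textbf{Claim.} Let $X$ be minimal, and let $\E_X$ be the tensor
subcategory generated by $\E$ and $X$. Then $\langle X,X\rangle\ne0$ and
$\FPdim(\E_X)=p\FPdim(\E)$.

\medskip
Write $\E_X=\Rep(Q_X)$, and let $\partial\in Q_X$ be the image of
$(\varphi_X\ot\id)(\Omega)$. For $Y\in\E_X$ we have
$$c_{Y,X}c_{X,Y}=\id+n_X\ot\partial_Y.$$
So each $\partial_Y$ is a morphism, and $\partial$ is central. The hexagon axioms,
the naturality of the braiding with respect to $n_X$, and $n_X^2=0$ give
$\partial_{Y\ot Z}=\partial_Y\ot\id+\id\ot\partial_Z$. So $\partial$ is primitive.
The primitive element $\partial^p$ annihilates $\E$ and $X$, hence it is zero.

The objects of $\E_X$ annihilated by $\partial$ are those that centralize $X$, and
hence all of $\E_X$. They form a symmetric subcategory containing $\E$, which equals
$\E$ by maximality. In particular $\partial_X=\langle X,X\rangle n_X$ is nonzero. By
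the Nichols--Zoeller theorem, $Q_X$ is free over $\kk[\partial]$, which has
dimension $p$. So $\dim Q_X=p\dim(Q_X/\partial Q_X)$, and the claim follows.

\medskip
Fix a minimal $X$. We have $\E\subseteq\E_X'\subseteq\E'$. If $\E_X'=\E$, then
(\ref{dimformula}) gives $(\dim H)^2=p\FPdim(\E)^2$, which is impossible in
integers. So $\E_X'$ contains a minimal object $Y$, and
$\langle X,Y\rangle=\langle Y,X\rangle=0$. Choose $\lambda\in\kk$ with
$\langle X,X\rangle+\lambda^2\langle Y,Y\rangle=0$, and set
$$W:=\{(x,y)\in X\oplus Y\mid t_X(x)=t_Y(y)\}\big/\kk(\lambda s_X,-s_Y)\in\E'.$$
The ideal $J$ acts on $W$ through the form $\varphi:=\varphi_X+\lambda\varphi_Y$,
multiplied by a fixed nonzero operator. We have
$(\varphi\ot\varphi_X)(\Omega)\ne0$, so $W\notin\E$. We also have
$(\varphi\ot\varphi)(\Omega)=0$, so $W$ centralizes itself. Thus $\E$ and $W$
generate a larger symmetric subcategory. This contradiction shows that $\E$ is
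Lagrangian.

Let $p>2$. By Lemma \ref{local} and Theorem \ref{EG}, $\E$ has a symmetric fiber
functor to $\sVec$. It takes values in even spaces, since all composition factors in
$\E$ are trivial. So $\E$ is Tannakian, and Theorem \ref{gelaki} applies.
\end{proof}

\section{Special cases and examples}\label{sec:examples}

\subsection{Smash products}
Let an affine group scheme $\Gamma$ act by graded Hopf automorphisms on a finite
dimensional connected graded Hopf algebra $H$. Theorem \ref{main} for
$\V=\Rep(\Gamma)$ shows that $A$ can be chosen $\Gamma$-stable. In particular, it
can be chosen stable under all graded automorphisms of $H$. If $\Gamma$ is finite,
then $H\#\kk[\Gamma]$ is again an abelian extension, with commutative part $A$ and
quotient $(H/HA^+)\#\kk[\Gamma]$.

\subsection{Unitriangular groups}
Let $G$ be a Frobenius kernel of the group of upper unitriangular $n\times n$
matrices. Let $\Gm$ act by conjugation through
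$\operatorname{diag}(t^{w_1},\dots,t^{w_n})$, with distinct integers $w_i$. The
entries $(i,j)$ with $w_i>w_j$ define a subgroup scheme $K$, and those with
$w_i<w_j$ define a subgroup scheme $L$. Then $(G,K,L)$ is a graded factorization. If
$K$ and $L$ are both noncommutative, the resulting Hopf algebras are neither
commutative nor cocommutative.

\subsection{A free algebra}\label{sec:free}
Let $H=\kk\langle x,y,z\rangle$, where $x,y$ are primitive of degree $1$, and $z$
has degree $2$ with $\Delta(z)=z\ot1+1\ot z+x\ot y$. We claim that $H$ is not an
abelian extension. Since $H$ is not cocommutative, the subalgebra $A$ would be
nontrivial. By Bergman's centralizer theorem \cite{Be}, $A\subseteq\kk[w]$ for a
homogeneous $w$. So $A^+H=aH$, where $a$ is a power of $w$. Normality gives
$xa,ya\in aH$. Then every word occurring in $a$ begins both with $x$ and with $y$,
which is absurd.

\subsection{Characteristic $2$}
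Let $\kk$ be algebraically closed of characteristic $2$. We show that the grading in
Theorem \ref{center} and the assumption $p>2$ in Theorem \ref{ungraded} cannot be
dropped together. We use the triangular structure $R=1\ot1+d\ot d$ on
$\kk[d]/(d^2)$, whose role in characteristic $2$ is explained in \cite{EG2}.

Let $V$ be the free module over $\kk[\epsilon]/(\epsilon^2)$ with basis
$v_1,v_2,v_3$, and let $d$ act on it as $\partial/\partial\epsilon$. Let
$\mathfrak{a}\subseteq\operatorname{End}_\kk(V)$ be the span of the operators
$e_{ij}$ and $\epsilon e_{ij}$, $i<j$. Write $a':=da+ad$, so that
$(\epsilon e_{ij})'=e_{ij}$ and $e_{ij}'=0$. Let $H$ be the algebra generated by $d$
and by a linear copy $\{\hat a\mid a\in\mathfrak{a}\}$ of $\mathfrak{a}$. Put
$x_{ij}:=\widehat{\epsilon e_{ij}}$ and $y_{ij}:=\widehat{e_{ij}}$. The defining
relations are
\begin{gather}
d^2=0,\qquad d\hat a+\hat ad=\widehat{a'},\label{rel1}\\
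\hat a\hat b+\hat b\hat a+\widehat{b'}\,\widehat{a'}=(ab+ba+b'a')^{\wedge},
\label{rel2}\\
x_{ij}^4=0.\label{rel3}
\end{gather}
Then $V$ is an $H$-module, with $\hat a$ acting as $a$. Declare $d$ primitive, and
set
$$\Delta(\hat a)=\hat a\ot1+1\ot\hat a+d\ot\widehat{a'}.$$

\begin{lemma}\label{exhopf}
$H$ is a finite dimensional local connected Hopf algebra, and $R=1\ot1+d\ot d$ is a
triangular structure on it.
\end{lemma}

\begin{proof}
The formulas define a connected Hopf algebra structure on the free algebra, and the
relations (\ref{rel1}) span a coideal. In the quotient by them, put $h':=dh+hd$, and
call $h$ \emph{$d$-primitive} if $\Delta(h)=h\ot1+1\ot h+d\ot h'$. In that case $h'$
is primitive, and $h$ generates a Hopf ideal. If $g$ and $h$ are $d$-primitive, then
$$\Delta([g,h])=[g,h]\ot1+1\ot[g,h]+g'\ot h'+h'\ot g'+d\ot[g,h]'.$$
So $[g,h]+h'g'$ is $d$-primitive. Hence the relations (\ref{rel2}) generate a Hopf
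ideal.

Modulo these relations, $y_{ij}^2=0$ and $y_{ij}$ commutes with $x_{ij}$. Therefore
$$\Delta(x_{ij}^2)=x_{ij}^2\ot1+1\ot x_{ij}^2+y_{ij}\ot y_{ij},$$
and $x_{ij}^4$ is primitive. Thus $H$ is a connected Hopf algebra.

Filter $H$ by word length. In the associated graded algebra, $d$ and the $y_{ij}$
are central with square zero. Modulo these elements, the $x_{ij}$ commute and have
fourth power zero. So $H$ is finite dimensional. It has an algebra grading with $d$
in degree $0$ and $x_{ij},y_{ij}$ in degree $j-i$. The component of degree $0$ is
$\kk[d]/(d^2)$, so $H$ is local.

Finally, $R$ is a triangular structure on $\kk[d]/(d^2)$, and
$$R\Delta(\hat a)R^{-1}=\hat a\ot1+1\ot\hat a+\widehat{a'}\ot d
=\Delta^{\rm op}(\hat a).\qedhere$$
\end{proof}

\begin{proposition}\label{counter}
The center $\Z(\Rep(H))$ has no Tannakian Lagrangian subcategory. Hence it is not
braided equivalent to $\Z(\Coh(G,\omega))$ for any $G$ and $\omega$.
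\end{proposition}

\begin{proof}
Using $R$, view $\Rep(H)$ as a symmetric subcategory of $\Z:=\Rep(D(H))$. It
corresponds to a Hopf surjection $D(H)\to H$ that is the identity on $H$. Suppose
that $\LL\subseteq\Z$ is Tannakian and Lagrangian, and let
$\mathscr{T}:=\LL\cap\Rep(H)$.

We first show that $d$ annihilates $\mathscr{T}$. Let $M$ be an $H$-module of
dimension $m$ on which $d$ has rank $r$. Decomposing $M$ over $\kk[d]/(d^2)$, we find
that $\id+c_{M,M}$ has rank $\binom m2+r$. If $M$ lies in a Tannakian subcategory,
the image of this morphism has Frobenius--Perron dimension $\binom m2$. So $r=0$.

The coend $\int^{M\in\LL}M^*\ot M$ is a commutative algebra in $\LL$. The Drinfeld
map, obtained by pairing its matrix coefficients with one leg of the double braiding
element, is a morphism of algebras in $\Z$ from this coend to $D(H)$ with the adjoint
action \cite[\S7.4]{Mj}. Let $N$ be the image of the coend in $H$. Then $N$ is an
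$\ad$-stable subalgebra of $H$, it lies in $\mathscr{T}$, and it is commutative with
respect to the braiding. Since $d$ annihilates $\mathscr{T}$, this braiding is the
flip. So $N$ is commutative in the ordinary sense.

An $H$-module centralizes $\LL$ if and only if $N^+$ annihilates it. As $\LL'=\LL$,
we get $\mathscr{T}=\Rep(H/HN^+H)$. Hence
$$d\in HN^+H\subseteq N^++(H^+)^2,$$
and $N$ contains an element $u\in d+(H^+)^2$. Put $u_{ij}:=\ad(x_{ij})(u)\in N$. We
have
$$\ad(x_{ij})(h)=x_{ij}h+hx_{ij}+(dh+hd)y_{ij},$$
so $u_{ij}\in y_{ij}+(H^+)^3$.

Give the vectors $\epsilon v_3,v_3,\epsilon v_2,v_2,\epsilon v_1,v_1$ of $V$ the
degrees $0,1,\dots,5$. Every generator of $H$ raises the degree. The operators
$e_{12}$ and $e_{23}$ raise it by $2$, and their commutator $e_{13}\ne0$ raises it
by $4$. So $[u_{12},u_{23}]$ acts on $V$ as $e_{13}$ plus an operator that raises the
degree by at least $5$. It is therefore nonzero, which contradicts the commutativity
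of $N$. The last assertion follows from Theorem \ref{gelaki}.
\end{proof}

\end{document}
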